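\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\renewcommand\P{{\mathbf P}}
\newcommand\E{{\mathbf E}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\trace{\operatorname{trace}}
\newcommand\adj{\operatorname{adj}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[An elementary proof of universality of ESDs]{Random matrices:\\ An elementary proof of universality of ESDs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_n$ be an $n\times n$ matrix of iid complex random variables with mean zero and variance one, and let $M_n$ be a deterministic matrix. The universality principle of Tao and Vu says that the empirical spectral distribution (ESD) of $\frac1{\sqrt n}(M_n+X_n)$ is asymptotically insensitive to the law of the entries. We give a short, self-contained proof. It uses no Littlewood--Offord theory, no concentration of measure, and no limit theorem for Hermitian matrices. The main tools are Chebyshev's inequality and the linear independence of eigenvectors with distinct eigenvalues.

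The proof gives almost sure convergence for every sequence $M_n$ of polynomial size, without the convergence hypothesis on $M_n$ in the original theorem. The strong circular law follows by Stirling's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Empirical spectral distributions}

The \emph{empirical spectral distribution} (ESD) of an $n\times n$ complex matrix $A$, with eigenvalues $\lambda_1(A),\dots,\lambda_n(A)$, is the probability measure
$$\mu_A:=\frac1n\sum_{j=1}^n\delta_{\lambda_j(A)}.$$
As in \cite{TV}, measures are compared in the vague topology.

\begin{definition}[Convergence]
A \emph{test function} is a continuous, compactly supported $f:\C\to\R$. For probability measures $\mu_n,\nu_n$ on $\C$, we say that $\mu_n-\nu_n$ \emph{converges to zero} if $\int f\,d\mu_n-\int f\,d\nu_n\to0$ for all test functions $f$. For random measures, the convergence is \emph{almost sure} if this event has probability one. It holds \emph{in probability} if, for each $f$, the difference of the integrals tends to zero in probability.
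\end{definition}

\subsection{Universality}

The best known limit law for non-Hermitian matrices is the circular law. It was proved for complex and real gaussian entries by Mehta \cite{Meh} and Edelman \cite{Ede}, from exact formulae. Other distributions were treated under progressively weaker hypotheses by Girko \cite{Gir}, Bai \cite{Bai}, G\"otze and Tikhomirov \cite{GT}, Pan and Zhou \cite{PZ}, and Tao and Vu \cite{TV08}. The general finite variance case was obtained in \cite{TV} from a universality principle that allows an arbitrary deterministic shift. We prove that principle in the following form, where $\|M\|_2$ denotes the Hilbert--Schmidt norm.

\begin{theorem}[Universality principle]\label{main}
Let $x,y$ be complex random variables with $\E x=\E y=0$ and $\E|x|^2=\E|y|^2=1$. Let $X_n$ and $Y_n$ be $n\times n$ matrices of iid copies of $x$ and of $y$, respectively. Let $M_n$ be deterministic $n\times n$ matrices such that
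\begin{equation}\label{size}
\|M_n\|_2=O(n^{C_0})
\end{equation}
for some constant $C_0\ge 1$, and put $A_n:=M_n+X_n$ and $B_n:=M_n+Y_n$. Then $\mu_{\frac1{\sqrt n}A_n}-\mu_{\frac1{\sqrt n}B_n}$ converges to zero almost surely, and hence also in probability.
\end{theorem}

\begin{remark}
The main theorem of \cite{TV} is the case $C_0=1$. Its almost sure part also assumes that the ESD of $(\frac1{\sqrt n}M_n-zI)(\frac1{\sqrt n}M_n-zI)^*$ has a limit for almost every $z$. Theorem \ref{main} thus contains both parts of that result. The joint distribution of the matrices $X_1,Y_1,X_2,Y_2,\dots$ may be arbitrary.
\end{remark}

\subsection{The circular law}

The proof gives an explicit formula for the approximate size of the characteristic polynomial. Evaluating it at $M_n=0$ yields the following, with no appeal to the gaussian case.

\begin{corollary}[Circular law]\label{circ}
With $X_n$ as above, $\mu_{\frac1{\sqrt n}X_n}$ converges almost surely to the uniform probability measure on the unit disk.
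\end{corollary}

\subsection{Earlier proofs}

The argument in \cite{TV} rests on three substantial inputs. These are the Dozier--Silverstein theorem \cite{DS} on the limiting singular value distribution, Talagrand's concentration inequality, and the least singular value bound of \cite{TV08}, which comes from inverse Littlewood--Offord theory. Bordenave and Chafa\"\i\ \cite{BC} streamlined this scheme. Their Lemma A.1 is a more elementary least singular value bound, which suffices for the circular law in probability. Jain \cite{Jai} gave a combinatorial approach to the stronger bound needed for almost sure convergence, still within Littlewood--Offord theory. For sparse matrices, Sah, Sahasrabudhe and Sawhney \cite{SSS} found a simpler proof of the circular law by exposing the matrix gradually and tracking products of singular values.

Our strategy is to compare $|\det|^2$ with its expectation. That this expectation should determine the ESD is a well-known heuristic; see \cite{FK,HH}. The closest rigorous work is that of Han and Song \cite{HS}, who carry out the comparison for very general variance profiles, using a fourth moment computation and concentration of the log-determinant. They allow diagonal shifts, and they impose a regularity condition on the entries that rules out atoms. Our way of making the comparison is different and applies to all shifts and all entry laws, though only to constant variances. The preprint of Bai and Hu \cite{BH} proposes to prove the circular law by removing small neighbourhoods of the eigenvalues instead of estimating singular values. We remove such neighbourhoods too, but we need a probabilistic argument to pass from eigenvalues to singular values (see Remark \ref{jordan}).

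Several other ideas below are borrowed. The use of log-determinants is due to Girko \cite{Gir}, and the proof of the replacement principle by Green's formula is credited in \cite{TV} to Krishnapur. Exposing a determinant row by row is classical; see \cite{Kom,TV06}. The last step of Section \ref{sec:lsv} is a quantitative form of Odlyzko's lemma \cite{Odl}. To our knowledge, the new points are the inequality \eqref{key}, with the exposure procedure built on it, and the use of several nearby shifts to prove Lemma \ref{lsv}. No result from the papers cited here is assumed.

\subsection{Notation}

We write $[n]:=\{1,\dots,n\}$, and $\|\cdot\|$ for the Euclidean norm of a vector or the operator norm of a matrix. The least singular value of an $n\times n$ matrix $N$ is $\sigma_n(N)$. Its rows $N_1,\dots,N_n$ are viewed as vectors in $\C^n$, with $\langle u,v\rangle=\sum_j u_j\overline{v_j}$. ``Eventually'' means ``for all but finitely many $n$''. Implied constants may depend on any parameter that is held fixed as $n\to\infty$.

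\section{The replacement principle}

For a compactly supported probability measure $\mu$ on $\C$, let $U_\mu(z):=\int\log|z-w|\,d\mu(w)$. Thus
\begin{equation}\label{pot}
U_{\mu_{\frac1{\sqrt n}A}}(z)=\frac1n\log|\det(A-\sqrt n\,zI)|-\frac12\log n .
\end{equation}
We use a deterministic form of the replacement principle of \cite{TV}, which needs no moment hypothesis.

\begin{lemma}[Replacement principle]\label{replace}
Let $\mu_n,\nu_n$ be compactly supported probability measures on $\C$. If $U_{\mu_n}(z)-U_{\nu_n}(z)\to0$ for almost every $z$, then $\mu_n-\nu_n$ converges to zero.
\end{lemma}

For an $n\times n$ matrix $N$ and $J\subset[n]$, let
$$G_J(N):=\det\big(\langle N_i,N_j\rangle\big)_{i,j\notin J}$$
be the Gram determinant of the rows \emph{outside} $J$. In particular $G_\emptyset(N)=|\det N|^2$ and $G_{[n]}(N)=1$. Define
$$Q(N):=\sum_{J\subset[n]}|J|!\,G_J(N)\ \ge\ n!.$$

\begin{proposition}[Size of the determinant]\label{det}
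Let $M_n,A_n$ be as in Theorem \ref{main}. For almost every $z\in\C$, almost surely
$$\frac1n\log|\det(A_n-\sqrt n\,zI)|^2-\frac1n\log Q(M_n-\sqrt n\,zI)\to0 .$$
\end{proposition}

The second term does not involve the law of $x$. Apply the proposition to $A_n$ and to $B_n$, subtract, and use \eqref{pot} and Fubini's theorem. We find that, with probability one, the two ESDs in Theorem \ref{main} satisfy the hypothesis of Lemma \ref{replace}. Theorem \ref{main} follows.

The proof of Proposition \ref{det} has two ingredients.
\begin{itemize}
\item If the rows are exposed in a well-chosen order, the conditional expectation of $|\det|^2$ is unlikely to drop appreciably at any given step. This accounts for all but $O(\log^2n)$ rows (Section \ref{sec:expose}).
\item A matrix with a tiny singular value and no small eigenvalue has approximate eigenvectors for many different shifts. Each one imposes a new linear constraint on a single row, which makes the event improbable. This controls the remaining rows (Section \ref{sec:lsv}).
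\end{itemize}

\section{Proof of Lemma \ref{replace}}

By uniform approximation it is enough to consider a smooth test function $f$. Let $D=\{|z|\le R\}$, with $R\ge1$, contain its support, and put $h_n:=U_{\mu_n}-U_{\nu_n}$. Green's formula gives
$$\int f\,d\mu_n-\int f\,d\nu_n=\frac1{2\pi}\int_D h_n\,\Delta f ,$$
where the last integral is with respect to area. Since $h_n\to0$ almost everywhere, it suffices to show that $h_n$ is bounded in $L^2(D)$, for then it is uniformly integrable and tends to zero in $L^1(D)$.

The functions $z\mapsto\log\frac{|z-w|}{1+|w|}$ are bounded in $L^2(D)$ uniformly in $w\in\C$. For $|w|\le2R$ this is the local square integrability of $\log|z|$, and for $|w|>2R$ the fraction lies in $[\frac13,\frac32]$. By Minkowski's inequality, $h_n=g_n+c_n$, where $g_n$ is bounded in $L^2(D)$ and $c_n:=\int\log(1+|w|)\,d(\mu_n-\nu_n)(w)$ is a constant. If $|c_n|\to\infty$ along a subsequence, then $|g_n|\to\infty$ almost everywhere along it, contradicting Fatou's lemma. So $c_n$ is bounded, and the lemma is proved.

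\section{Proof of Proposition \ref{det}}

We deduce the proposition from two lemmas. In both, $M$ is any deterministic $n\times n$ matrix, $X$ is an $n\times n$ matrix of iid copies of $x$, and $A:=M+X$.

\begin{lemma}[Contribution of most rows]\label{expose}
We have $\E|\det A|^2=Q(M)$. Moreover, for each $0<\eps<1$ there is a constant $C$, depending only on $\eps$ and the law of $x$, such that for every integer $k\ge1$,
\begin{equation}\label{lower}
|\det A|^2\ge(1-\eps)^n\,Q(M)\left(\frac{\min(1,\sigma_n(A))^2}{n+\|M\|^2}\right)^{k}
\end{equation}
with probability at least $1-(en)^C2^{-k}$.
\end{lemma}

\begin{lemma}[Least singular value away from the spectrum]\label{lsv}
There are constants $0<\rho<1$ and $L_0$, depending only on the law of $x$, such that for all $k\in[n]$ and $L\ge\max(n,L_0)$,
$$\P\Big(\|A\|\le L,\ \ \min_j|\lambda_j(A)|\ge L^{-1},\ \ \sigma_n(A)\le L^{-10k}\Big)\le n\rho^k .$$
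\end{lemma}

\begin{remark}\label{jordan}
Lemma \ref{lsv} has no deterministic analogue: a Jordan block with eigenvalue $1/2$ has least singular value at most $2^{-n}$. Unlike the polynomial bound of \cite{TV08}, the lemma says nothing about singularity at a prescribed shift. That does not matter here, because a null set of shifts may be discarded.
\end{remark}

Assume the lemmas, and set $L=L_n:=n^{C_0+2}$ and $k=k_n:=\lceil\log^2n\rceil$. Let $p_n(z)$ be the probability that $A_n-\sqrt n\,zI$ has an eigenvalue of modulus less than $L_n^{-1}$. For each value of $A_n$, the $z$ for which this happens lie in $n$ disks of radius $n^{-1/2}L_n^{-1}$. Hence $\int_\C p_n\le\pi L_n^{-2}$, and so $\sum_np_n(z)<\infty$ for almost every $z$.

Fix such a $z$, and put $M:=M_n-\sqrt n\,zI$ and $A:=M+X_n$. Markov's inequality gives $\P(\|X_n\|_2>n^2)\le n^{-2}$. By \eqref{size} and the Borel--Cantelli lemma, almost surely we eventually have
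$$\|M\|\le L,\qquad\|A\|\le L,\qquad\min_j|\lambda_j(A)|\ge L^{-1}.$$
Fix $0<\eps<1$. The probabilities $n\rho^{k}$ and $(en)^C2^{-k}$ are summable in $n$. So almost surely, both $\sigma_n(A)>L^{-10k}$ and \eqref{lower} hold eventually, and these give
$$|\det A|^2\ge(1-\eps)^n\,e^{-O(\log^5n)}\,Q(M).$$
In the other direction, $\P(|\det A|^2>n^2Q(M))\le n^{-2}$ by Markov's inequality, so almost surely $|\det A|^2\le n^2Q(M)$ eventually. Taking logarithms, dividing by $n$, and letting $\eps\to0$ along a sequence proves Proposition \ref{det}.

\section{Proof of Lemma \ref{expose}}\label{sec:expose}

Throughout this section $\xi=(\xi_1,\dots,\xi_n)$ is a vector of iid copies of $x$.

\subsection{The conditional second moment}

For an $n\times n$ matrix $N$ and $S\subset[n]$, put
$$Q_S(N):=\sum_{J\subset S}|J|!\,G_J(N),$$
so that $Q_{[n]}(N)=Q(N)$ and $Q_\emptyset(N)=|\det N|^2$. One should think of $S$ as the set of rows to which noise has yet to be added.

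Let $\Pi_J$ be the orthogonal projection onto the orthogonal complement of the rows of $N$ outside $J$. It has rank $|J|$ whenever $G_J(N)\ne0$. For $i\in S$ define the positive semidefinite matrix
$$T_i:=\sum_{J:\ i\in J\subset S}(|J|-1)!\,G_J(N)\,\Pi_J .$$
It does not depend on the $i$th row of $N$. If $N^{i,a}$ denotes $N$ with its $i$th row replaced by $a$, then the base times height formula (Lemma \ref{gram}(i)) gives
\begin{equation}\label{form}
Q_{S\setminus\{i\}}(N^{i,a})=\langle T_ia,a\rangle .
\end{equation}
Also $\trace T_i=\sum_{J:\,i\in J\subset S}|J|!\,G_J(N)$. Splitting the sum defining $Q_S(N)$ according to whether $i\in J$, we get
\begin{equation}\label{mean}
Q_S(N)=\langle T_iN_i,N_i\rangle+\trace T_i=\E\,Q_{S\setminus\{i\}}(N^{i,N_i+\xi}).
\end{equation}
Applying \eqref{mean} to each row in turn shows that $\E|\det A|^2=Q(M)$.

Next, $\|\Pi_J\|\le1$, and each nonempty $J\subset S$ occurs in exactly $|J|$ of the matrices $T_i$. Therefore
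\begin{equation}\label{key}
\sum_{i\in S}\|T_i\|\le\sum_{\emptyset\ne J\subset S}|J|\,(|J|-1)!\,G_J(N)\le Q_S(N).
\end{equation}
So among any $r$ indices in $S$ there is one with $\|T_i\|\le Q_S(N)/r$.

\subsection{Exposing one row}

\begin{lemma}[Lower tail of a quadratic form]\label{tail}
Let $T$ be positive semidefinite, let $m\in\C^n$, and suppose that $q:=\langle Tm,m\rangle+\trace T$ is positive. Then for $0<\eps<1$,
$$\P\big(\langle T(m+\xi),m+\xi\rangle<(1-\eps)q\big)\le C\|T\|/q,$$
where $C$ depends only on $\eps$ and the law of $x$.
\end{lemma}

\begin{proof}
Choose $R$ with $\E\min(|x|^2,R)\ge1-\eps/2$, and write $T=(t_{jl})$. As $t_{jj}\ge0$, the quadratic form is at least
$$Z:=\langle Tm,m\rangle+2\Re\langle\xi,Tm\rangle+2\Re\sum_{j<l}t_{jl}\xi_l\overline{\xi_j}+\sum_jt_{jj}\min(|\xi_j|^2,R),$$
and $\E Z\ge(1-\eps/2)q$. The $\xi_j$ are orthonormal, and so are the products $\xi_l\overline{\xi_j}$ with $j<l$. Hence the three random terms have variances at most
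$$4\|Tm\|^2\le4\|T\|q,\qquad2\trace T^2\le2\|T\|q,\qquad R\sum_jt_{jj}^2\le R\|T\|q,$$
respectively. The variance of $Z$ is thus at most $3(6+R)\|T\|q$, and Chebyshev's inequality gives the claim with $C=12(6+R)\eps^{-2}$.
\end{proof}

\subsection{Exposing all the rows}

We expose the rows of $A$ one at a time and update a pair $(N,S)$, starting from $(M,[n])$. At every stage, $S$ will contain all unexposed indices, $N$ will agree with $M$ in the rows in $S$ and with $A$ in the other rows, and $Q_S(N)$ will be positive.

Suppose $r\ge1$ rows are unexposed. By \eqref{key}, some unexposed index $i$ has $\|T_i\|\le Q_S(N)/r$. Take the least such $i$, and expose the $i$th row $a$ of $A$. If
$$Q_{S\setminus\{i\}}(N^{i,a})\ge(1-\eps)\,Q_S(N),$$
we \emph{accept} the row and replace $(N,S)$ by $(N^{i,a},S\setminus\{i\})$. Otherwise we \emph{reject} it and leave $(N,S)$ unchanged. A rejected row is never selected again.

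The choice of $i$ depends only on the rows exposed earlier. So, conditionally on those rows, $a$ has the law of $N_i+\xi$. By \eqref{form}, \eqref{mean} and Lemma \ref{tail}, the conditional probability of rejection is at most $C/r$.

Let $(N,S)$ now denote the pair after all $n$ steps, so that $S$ is the set of rejected rows. Successive conditioning gives
$$\E\,2^{|S|}\le\prod_{r=1}^n\Big(1+\frac Cr\Big)\le(en)^C .$$
Hence $|S|\le k$ with probability at least $1-(en)^C2^{-k}$. By construction,
\begin{equation}\label{a}
Q_S(N)\ge(1-\eps)^nQ(M).
\end{equation}

It remains to compare $Q_S(N)$ with $|\det A|^2$. The rows of $N$ in $S$ have length at most $\|M\|$, and $G_S(N)=G_S(A)$. Lemma \ref{gram}(i) and the bound $|J|!\le n^{|J|}$ therefore give
\begin{equation}\label{b}
Q_S(N)\le G_S(A)\sum_{J\subset S}n^{|J|}\|M\|^{2|S\setminus J|}=G_S(A)\,(n+\|M\|^2)^{|S|}.
\end{equation}
Finally, $|\det A|^2\ge G_S(A)\,\sigma_n(A)^{2|S|}$ by Lemma \ref{gram}(ii). Together with \eqref{a} and \eqref{b}, this proves \eqref{lower} whenever $|S|\le k$, and Lemma \ref{expose} follows.

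\section{Proof of Lemma \ref{lsv}}\label{sec:lsv}

The support of $x$ contains two distinct points. Let $b$ be one fifth of the distance between them. Any disk of radius $b$ misses the $b$-neighbourhood of one of the two points, so there is $0<\rho<1$ with
\begin{equation}\label{anti}
\P(|x-w|\le b)\le\rho\qquad\text{for all }w\in\C .
\end{equation}
This is the only property of $x$ used in this section. Take $L_0:=\max(8,1/b)$.

If $A$ is invertible and $\sigma_n(A)\le L^{-10k}$, then some column of $A^{-1}$ has length at least $n^{-1/2}L^{10k}$. It therefore suffices to fix $i\in[n]$ and prove $\P(\Omega)\le\rho^k$, where $\Omega$ is the event
$$\|A\|\le L,\qquad\min_j|\lambda_j(A)|\ge L^{-1},\qquad\|A^{-1}e_i\|\ge n^{-1/2}L^{10k},$$
and $e_i$ is the $i$th standard basis vector. Condition on all rows of $A$ except the $i$th. Call a value of the $i$th row \emph{bad} if it makes $\Omega$ occur. We may assume that at least one bad value exists.

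\subsection{Finding approximate eigenvectors}

Let $p(z):=\det(A-zI)$ and $c(z):=\adj(A-zI)e_i$, so that
\begin{equation}\label{cramer}
(A-zI)c(z)=p(z)e_i .
\end{equation}
The coordinates of $c(z)$ are the cofactors of $A-zI$ along the $i$th row. Thus $c$ is a vector-valued polynomial that \emph{does not depend on the $i$th row}. For a bad row, $c(0)=p(0)A^{-1}e_i\ne0$.

The vector $c(0)$ is the average of $c$ over any circle centred at the origin. So for each $l\in[k]$ we can fix a point $z_l$ with
$$|z_l|=lL^{-3}\qquad\text{and}\qquad\|c(z_l)\|\ge\|c(0)\|.$$
Put $v_l:=c(z_l)/\|c(z_l)\|$. The $z_l$ and $v_l$ are chosen using $c$ alone, so they do not depend on the $i$th row. The $z_l$ have modulus at most $L^{-2}$, and they are at least $L^{-3}$ apart.

If the $i$th row is bad, then $|z_l/\lambda_j(A)|\le1/L\le1/n$ for all $j$. Hence
$$|p(z_l)|=|p(0)|\prod_{j=1}^n\Big|1-\frac{z_l}{\lambda_j(A)}\Big|\le e\,|p(0)| .$$
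Using \eqref{cramer} and $e\sqrt n\le L$, we conclude that for every bad row and every $l\in[k]$,
\begin{equation}\label{approx}
\|(A-z_lI)v_l\|=\frac{|p(z_l)|}{\|c(z_l)\|}\le\frac{e\,|p(0)|}{\|c(0)\|}=\frac e{\|A^{-1}e_i\|}\le L^{1-10k}=:\theta .
\end{equation}

\subsection{Linear independence}

Let $V$ be the $n\times k$ matrix with columns $v_1,\dots,v_k$.

\begin{lemma}\label{indep}
We have $\|Vu\|\ge L^{4-5k}\|u\|$ for all $u\in\C^k$.
\end{lemma}

\begin{proof}
The statement does not involve the $i$th row, so we may give that row a bad value. Then \eqref{approx} holds, and $\|A-z_mI\|\le L^2$ for all $m$. Normalize $u$ so that $\max_j|u_j|=|u_l|=1$, and let $\phi(t):=\prod_{m\ne l}(t-z_m)$. Then
$$\|\phi(A)\|\le L^{2(k-1)},\qquad|\phi(z_l)|\ge L^{-3(k-1)},\qquad\phi(z_j)=0\ \text{ for }j\ne l .$$
In the product $\phi(A)v_j$, replace the factors $A-z_mI$ by the scalars $z_j-z_m$ one at a time, starting next to $v_j$. These scalars have modulus at most $1$, so by \eqref{approx} each replacement costs at most $L^{2(k-1)}\theta$. Thus
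$$\|\phi(A)v_j-\phi(z_j)v_j\|\le kL^{2(k-1)}\theta .$$
Multiplying by $u_j$ and summing over $j$ gives
$$L^{-3(k-1)}\le\|u_l\phi(z_l)v_l\|\le L^{2(k-1)}\big(\|Vu\|+k^2\theta\big).$$
As $k\le L$, it follows that $\|Vu\|\ge L^{5-5k}-L^{3-10k}\ge\frac12L^{5-5k}$. Since $\|u\|\le\sqrt k\le L/2$, the claim follows.
\end{proof}

\subsection{The probability of a bad row}

By Lemmas \ref{indep} and \ref{minor}, and since $\sqrt{nk}\le L$, there is a set $K\subset[n]$ of size $k$ such that the $k\times k$ matrix $V_K$ formed by the rows of $V$ in $K$ has least singular value at least $L^{3-5k}$. The same is true of its transpose $V_K^{\mathsf T}$. The set $K$ depends only on $V$.

Condition further on the entries of the $i$th row of $A$ outside $K$. Let $a,a'$ be two bad rows having these entries. The $i$th coordinate of \eqref{approx} says that $(V^{\mathsf T}a)_l$ and $(V^{\mathsf T}a')_l$ both lie within $\theta$ of $z_l(v_l)_i$. Since $a-a'$ is supported on $K$,
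$$L^{3-5k}\|a-a'\|\le\|V^{\mathsf T}(a-a')\|\le2\sqrt k\,\theta\le L^{2-10k},$$
and so $\|a-a'\|\le L^{-1}\le b$. Therefore $\Omega$ confines each of the $k$ remaining entries to a fixed disk of radius $b$. These entries are independent, and \eqref{anti} gives $\P(\Omega)\le\rho^k$. This proves Lemma \ref{lsv}, and with it Theorem \ref{main}.

\section{Proof of Corollary \ref{circ}}

Since $G_J(-\sqrt n\,zI)=(n|z|^2)^{n-|J|}$, we have
$$Q(-\sqrt n\,zI)=n!\sum_{m=0}^n\frac{(n|z|^2)^m}{m!}.$$
The sum is within a factor $n+1$ of its largest term, which occurs at $m=\min(n,\lfloor n|z|^2\rfloor)$. By Stirling's formula,
$$\frac1{2n}\log Q(-\sqrt n\,zI)-\frac12\log n\ \to\ \begin{cases}\frac12(|z|^2-1),&|z|\le1,\\ \log|z|,&|z|>1.\end{cases}$$
The right side is $U_\nu(z)$, where $\nu$ is the uniform probability measure on the unit disk. The corollary now follows from Proposition \ref{det}, \eqref{pot}, Fubini's theorem, and Lemma \ref{replace} with $\nu_n=\nu$.

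\appendix

\section{Linear algebra facts}

The following two lemmas are standard. We use the notation $G_J$ and $\Pi_J$ introduced above.

\begin{lemma}[Base times height]\label{gram}
Let $N$ be an $n\times n$ matrix and $J\subset[n]$.
\begin{itemize}
\item[(i)] If $i\in J$, then $G_{J\setminus\{i\}}(N)=G_J(N)\,\|\Pi_JN_i\|^2\le G_J(N)\|N_i\|^2$.
\item[(ii)] We have $|\det N|^2\ge G_J(N)\,\sigma_n(N)^{2|J|}$.
\end{itemize}
\end{lemma}

\begin{proof}
Subtracting from $N_i$ a combination of the rows outside $J$ does not change $G_{J\setminus\{i\}}(N)$. So we may replace $N_i$ by $\Pi_JN_i$, which makes the Gram matrix block diagonal and proves (i). Next, $\Pi_JN_i=N^{\mathsf T}u$ for some $u$ with $u_i=1$, whence $\|\Pi_JN_i\|\ge\sigma_n(N)$. Removing the elements of $J$ one at a time and applying (i) gives (ii).
\end{proof}

\begin{lemma}[Maximal minor]\label{minor}
Let $V$ be an $n\times k$ matrix of rank $k$, and let $V_K$ be a $k\times k$ submatrix whose determinant has the largest modulus. Then $\|Vu\|\le\sqrt{nk}\,\|V_Ku\|$ for all $u\in\C^k$.
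\end{lemma}

\begin{proof}
Put $W:=VV_K^{-1}$. By Cramer's rule, each entry of $W$ is the ratio to $\det V_K$ of a determinant obtained by replacing one row of $V_K$ with a row of $V$. Each entry thus has modulus at most $1$. Hence $\|W\|\le\sqrt{nk}$, and $Vu=WV_Ku$ gives the claim.
\end{proof}

\end{document}
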